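\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}
\pagestyle{plain}
\title{Root combinatorics and additive actions on Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Schubert varieties, in every flag variety $G/P$, that are equivariant compactifications of a vector group. This extends I.~Arzhantsev's classification for the flag varieties themselves. In types $A$, $C$, $D$ and $E$, they are indexed by the \emph{fully commutative} elements of J.~Stembridge. In types $B$, $F_4$ and $G_2$, the answer also depends on $P$. We show that these are the only Schubert varieties on which any commutative algebraic group has an open orbit. The obstruction comes from a degree bound in \emph{Demazure modules}, and the actions are built from left and right translations of the Schubert cell. The classification extends to Kac--Moody groups with symmetric Cartan matrix.
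\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

\subsection{Main definition}
Let $\Phi$ be an irreducible root system with inner product $(\cdot,\cdot)$, positive roots $\Phi^+$ and Weyl group $W$. Number the simple roots $\alpha_1,\ldots,\alpha_r$, the simple reflections $s_i$ and the fundamental weights $\omega_i$ as in \cite{Bourbaki}. If $\Phi$ is simply laced, all of its roots count as long. For $w\in W$ and a nonempty $D\subseteq[r]:=\{1,\ldots,r\}$, put
\[
\Inv(w)=\{\beta\in\Phi^+: w\beta<0\},\qquad
W^D=\{w\in W: w\alpha_i>0\text{ for all }i\notin D\}.
\]
Two roots are \emph{partners} if they are orthogonal and their sum is a root. A positive root $\gamma$ is \emph{$D$-small} if $\langle\omega_k,\gamma^\vee\rangle\leq 1$ for all $k\in D$.

\begin{definition}[$D$-additive elements]\label{def:main}
Let $w\in W^D$. If $\Phi$ is not of type $G_2$, then $w$ is \emph{$D$-additive} if:
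\begin{itemize}
\item[(A.1)] $(\beta,\gamma)\geq 0$ for all $\beta,\gamma\in\Inv(w)$, and
\item[(A.2)] each $\gamma\in\Inv(w)$ that is not $D$-small has at most one partner in $\Inv(w)$, and any such partner is $D$-small.
\end{itemize}
In type $G_2$, $w$ is \emph{$D$-additive} if $D=\{1\}$, or if $w\leq s_2s_1s_2s_1$ in Bruhat order.
\end{definition}

\begin{example}[Type $A$]\label{ex:A}
A simply laced root system has no partners, so (A.2) is automatic. For $w\in\mathfrak S_n$, a failure of (A.1) is a pair of inversions $\epsilon_i-\epsilon_j$, $\epsilon_j-\epsilon_k$. Hence $w\in W^D$ is $D$-additive if and only if it avoids the pattern $321$.
\end{example}

\begin{example}[Fully commutative elements]\label{ex:FC}
Following J.~Stembridge \cite{Stembridge}, $w$ is \emph{fully commutative} if all of its reduced words are related by exchanges of adjacent commuting letters. Outside type $G_2$, this property is equivalent to (A.1). That is due to C.~K.~Fan--J.~Stembridge \cite{FanStembridge} in the simply laced case and to J.~Gandini \cite{Gandini} in general.
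\end{example}

\begin{example}[$C_2$]\label{ex:C2}
If $w=s_1s_2s_1$ then $\Inv(w)=\{\epsilon_1-\epsilon_2,\,2\epsilon_1,\,\epsilon_1+\epsilon_2\}$. The first and last roots are partners. The first is simple, hence $\{1,2\}$-small. Thus $w$ is $\{1,2\}$-additive.
\end{example}

\begin{example}[$B_3$ and $C_3$]\label{ex:B3}
Let $w=s_3s_2s_3s_1s_2s_3$ and $3\in D$. In type $B_3$,
\[\Inv(w)=\{\epsilon_1,\epsilon_2,\epsilon_3\}\cup\{\epsilon_i+\epsilon_j:i<j\},\]
and (A.1) holds. Each $\epsilon_i$ has two partners in $\Inv(w)$, so (A.2) asks that all three be $D$-small. This happens only for $D=\{3\}$. In type $C_3$, no two inversions of $w$ are partners, and $w$ is $D$-additive for every $D\ni 3$.
\end{example}

\subsection{Additive elements and Schubert geometry}
Let $G$ be the simply connected complex simple group with root system $\Phi$, and let $T\subset B$ be the corresponding maximal torus and Borel subgroup. Let $P^D\supseteq B$ be the parabolic subgroup whose Levi factor has simple roots $\{\alpha_i:i\notin D\}$. In particular, $P^{[r]}=B$. We are concerned with two families of compactifications of affine space:
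\begin{itemize}
\item[(A)] The \emph{Schubert varieties} $X_w^D=\overline{BwP^D/P^D}$, for $w\in W^D$. The open cell of $X_w^D$ is an affine space of dimension $\ell(w)$.
\item[(B)] The \emph{additive} varieties. These are the complete $n$-dimensional varieties that admit an action of $\mathbb G_a^n$ with an open orbit. Their systematic study began with B.~Hassett--Yu.~Tschinkel \cite{HT}. See A.~Chambert-Loir--Yu.~Tschinkel \cite{CLT} for their arithmetic, and I.~Arzhantsev--Yu.~Zaitseva \cite{AZ} for a survey.
\end{itemize}

Additive varieties have been classified among flag varieties by I.~Arzhantsev \cite{Arzhantsev}, among complete toric varieties by I.~Arzhantsev--E.~Romaskevich \cite{AR}, and among smooth Fano threefolds in \cite{HT} and by Z.~Huang--P.~Montero \cite{HM}. For recent work with other unipotent groups, see C.~Ding--B.~Fu--Z.~Luo \cite{DFL} and H.~Choi \cite{Choi}. To our knowledge, the following question has remained open, even in type $A$.

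\begin{center}
Which Schubert varieties are additive?
\end{center}

\begin{theorem}\label{thm:main}
Let $w\in W^D$. The following are equivalent:
\begin{itemize}
\item[(I)] A connected commutative algebraic group acts on $X_w^D$ with an open orbit.
\item[(II)] $X_w^D$ is additive.
\item[(III)] $\mathbb G_a^{\ell(w)}$ acts on $X_w^D$ with an open orbit, through a subgroup of $\mathrm{Aut}(X_w^D)$ normalized by $T$.
\item[(IV)] $w$ is $D$-additive.
\end{itemize}
\end{theorem}

The groups in the theorem are not assumed to lie in $G$. The case of a semisimple group reduces to that of its simple factors (Remark~\ref{rem:semisimple}).

\begin{corollary}\label{cor:ACDE}
In types $A$, $C$, $D$ and $E$, the variety $X_w^D$ is additive if and only if $w$ is fully commutative. In particular, exactly $\frac{1}{n+1}\binom{2n}{n}$ Schubert varieties in $SL_n/B$ are additive.
\end{corollary}

\begin{example}[Commutative cells]\label{ex:easy}
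The unipotent group $U_w$ with roots $-w\,\Inv(w)$ acts simply transitively on the open cell of $X_w^D$. If no sum of two inversions is a root, then $U_w$ is commutative and $X_w^D$ is evidently additive. Thus, in the simply laced types, the content of Theorem~\ref{thm:main} is that there are no other examples. Among the known additive Schubert varieties are the type $A$ degenerate flag varieties of E.~Feigin \cite{Feigin}, which G.~Cerulli Irelli--M.~Lanini \cite{CL} identified with Schubert varieties.
\end{example}

\begin{example}[Flag varieties]\label{ex:flag}
By \cite{Arzhantsev}, $G/P^D$ is additive if and only if $P^D$ has commutative unipotent radical, or $(\Phi,D)$ is one of
\[(C_r,\{1\}),\qquad (B_r,\{r\}),\qquad (G_2,\{1\}).\]
In the first two exceptional cases, (A.1) holds and every positive root is $D$-small. All three exceptions have $\#D=1$. For Schubert varieties, exceptions occur already in $G/B$: in Example~\ref{ex:C2}, $U_w$ is the Heisenberg group.
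\end{example}

The Schubert varieties in $G/B$ with an open orbit of $T$ were classified by P.~Karuppuchamy \cite{Karuppuchamy}. Those with an open orbit of a Borel subgroup of a Levi subgroup were classified by Y.~Gao--R.~Hodges--A.~Yong \cite{GHY} and M.~Can--P.~Saha \cite{CanSaha}. Both answers depend only on the Coxeter system. By Example~\ref{ex:B3}, ours does not.

\subsection{Outline of the paper}
Section~\ref{sec:2} is combinatorial. It contains
\begin{itemize}
\item[(1)] Proposition~\ref{prop:balancing}, which restates (A.2) as the solvability of a system of linear equations.
\end{itemize}

The proof in \cite{Arzhantsev} rests on the known description of $\mathrm{Aut}^0(G/P)$; see M.~Demazure \cite{Demazure}. We do not determine $\mathrm{Aut}^0(X_w^D)$. In its place, Section~\ref{sec:3} proves
\begin{itemize}
\item[(2)] Proposition~\ref{prop:string}, a vanishing theorem for the linear part of a vector field on $X_w^D$, and
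\item[(3)] Proposition~\ref{prop:scalar}, which describes those linear parts that can compensate for the noncommutativity of $U_w$ in types $B$, $C$ and $F_4$.
\end{itemize}

In Section~\ref{sec:4} we obtain
\begin{itemize}
\item[(4)] Theorem~\ref{thm:construction}, which turns a solution of the equations in (1) into an explicit additive action.
\end{itemize}

Section~\ref{sec:5} completes the proof of Theorem~\ref{thm:main}, and ends with
\begin{itemize}
\item[(5)] Theorem~\ref{thm:KM}, the classification for symmetric Kac--Moody types.
\end{itemize}

\section{Basic properties and the classical types}\label{sec:2}

\begin{lemma}\label{lemma:sums}
Suppose $\Phi$ is not of type $G_2$, and let $\beta,\gamma\in\Phi^+$.
\begin{itemize}
\item[(a)] If $(\beta,\gamma)<0$, then $\beta+\gamma\in\Phi$ and $\beta-\gamma\notin\Phi$.
\item[(b)] If $(\beta,\gamma)\geq0$ and $\beta+\gamma\in\Phi$, then $\beta$ and $\gamma$ are short, they are partners, and $\beta+\gamma$ is long.
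\end{itemize}
\end{lemma}
\begin{proof}
The first assertion of (a) is standard. The rest holds because $|\beta|^2+|\gamma|^2$ is at least the squared length of a long root, with equality only if $\beta$ and $\gamma$ are short.
\end{proof}

In types $B_r$, $C_r$ and $F_4$, partition the short roots into \emph{blocks}:
\begin{itemize}
\item In $B_r$, the only block is $\{\pm\epsilon_1,\ldots,\pm\epsilon_r\}$.
\item In $C_r$, there is a block $\{\pm\epsilon_i\pm\epsilon_j\}$ for each $i<j$.
\item In $F_4$, one block is $\{\pm\epsilon_1,\ldots,\pm\epsilon_4\}$. The roots $\frac12(\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\epsilon_4)$ form two more, according to the parity of the number of minus signs.
\end{itemize}
Two nonproportional short roots are partners if and only if they lie in the same block. A sum of three mutually orthogonal short roots is too long to be a root.

\begin{lemma}\label{lemma:zero}
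Let $\beta,\gamma$ be partners with $\langle\omega_k,\beta^\vee\rangle\geq2$ and $\langle\omega_k,\gamma^\vee\rangle\geq2$. Then their block contains a root orthogonal to $\omega_k$.
\end{lemma}
\begin{proof}
We list, up to order, the values of $\langle\omega_k,\theta^\vee\rangle$ as $\theta$ runs over the positive roots of a block. In type $B_r$ they are $(2^k,0^{r-k})$ if $k<r$, and $(1^r)$ if $k=r$. In type $C_r$ they are $(2,0)$, $(1,1)$ or $(0,0)$. In type $F_4$ they are as follows.
\[
\begin{array}{l|l}
\omega_1=\epsilon_1+\epsilon_2 & (2,2,0,0)\\
\omega_2=2\epsilon_1+\epsilon_2+\epsilon_3 & (4,2,2,0)\\
\omega_3=\frac12(3\epsilon_1+\epsilon_2+\epsilon_3+\epsilon_4) & (3,1,1,1)\text{ or }(2,2,2,0)\\
\omega_4=\epsilon_1 & (2,0,0,0)\text{ or }(1,1,1,1)
\end{array}
\]
Every list with two entries $\geq2$ contains a $0$.
\end{proof}

The next definition applies in all types, including $G_2$.

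\begin{definition}[Balancings]\label{def:balancing}
A \emph{$D$-balancing} of $w\in W^D$ is a family of complex numbers $(b_\beta)_{\beta\in\Inv(w)}$ such that:
\begin{itemize}
\item[(B.1)] if $\beta,\gamma\in\Inv(w)$ and $\beta+\gamma\in\Phi$, then $\beta$ and $\gamma$ are short, $\beta+\gamma$ is long, and $b_\beta+b_\gamma=1$; and
\item[(B.2)] $b_\gamma=0$ unless $\gamma$ is short and $D$-small.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:balancing}
Suppose $\Phi$ is not of type $G_2$ and $w\in W^D$ satisfies \emph{(A.1)}. Then $w$ satisfies \emph{(A.2)} if and only if it has a $D$-balancing.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:sums}(b), (B.1) only says that $b_\beta+b_\gamma=1$ for partners $\beta,\gamma\in\Inv(w)$. So we may work one block at a time. Let $K$ be the set of inversions in a block. Any two distinct members of $K$ are partners.

If $\#K\leq1$, there is no equation, and (A.2) imposes nothing on $K$. If $\#K=2$, there is a solution obeying (B.2) exactly when some member of $K$ is $D$-small. If $\#K\geq3$, the only solution is $b_\beta=\frac12$ for all $\beta\in K$. It obeys (B.2) exactly when every member of $K$ is $D$-small. In each case this is what (A.2) requires of $K$.
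\end{proof}

\begin{proposition}[Types $B$ and $C$]\label{prop:classical}
Suppose $w\in W^D$ satisfies \emph{(A.1)}.
\begin{itemize}
\item[(a)] In type $C_r$, $w$ is $D$-additive.
\item[(b)] In type $B_r$, let $i_1<\cdots<i_m$ be the indices $i$ with $w\epsilon_i<0$, and let $q=\max((D\cup\{0\})-\{r\})$. Then $w$ is $D$-additive if and only if
\[m\leq1,\qquad\text{or}\quad m=2\text{ and }i_2>q,\qquad\text{or}\quad m\geq3\text{ and }i_1>q.\]
\end{itemize}
\end{proposition}
\begin{proof}
In type $C_r$, a block has two positive roots $\epsilon_i\pm\epsilon_j$, and $\epsilon_i-\epsilon_j$ is $D$-small for every $D$. In type $B_r$, $\epsilon_i$ is $D$-small if and only if $i>q$.
\end{proof}

Corollary~\ref{cor:ACDE} follows from Theorem~\ref{thm:main}, Examples~\ref{ex:A} and~\ref{ex:FC}, and Proposition~\ref{prop:classical}(a).

\section{Demazure modules and isotropy}\label{sec:3}

\subsection{Notation}\label{sec:notation}
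Fix $D$ and $w\in W^D$. Write $X=X_w^D$, $x=wP^D\in X$, and $\lambda=\sum_{k\in D}\omega_k$. Put
\[
\Theta=\{\delta\in\Phi:w\delta<0\},\qquad
\Psi=\{\delta\in\Phi:(\lambda,\delta)>0\}.
\]
Then $\Theta$ is a positive system of $\Phi$. A root $\delta$ lies in $\Psi$ if and only if $(\omega_k,\delta)>0$ for some $k\in D$. Since $w\in W^D$,
\begin{equation}\label{eqn:inv}
\Inv(w)=\Theta\cap\Psi.
\end{equation}

It is convenient to relabel weights by the automorphism $-w$ of $\Phi$. For $\delta\in\Phi$, let $e_\delta\in\g=\mathrm{Lie}(G)$ be a root vector \emph{of weight $-w\delta$}. Likewise, an operator on a $T$-module has \emph{degree} $\nu$ if it has $T$-weight $-w\nu$. If $\beta+\gamma$ is a root, then $[e_\beta,e_\gamma]$ is a nonzero multiple of $e_{\beta+\gamma}$. We have $e_\delta\in\fb=\mathrm{Lie}(B)$ if and only if $\delta\in\Theta$, and
\[\n:=\mathrm{Lie}(U_w)=\bigoplus_{\beta\in\Inv(w)}\C e_\beta.\]

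Let $\mu$ be a dominant weight in the span of $\{\omega_k:k\in D\}$. Let $v_\mu$ be a vector of weight $w\mu$ in the simple module $V(\mu)$. The \emph{Demazure module} is
\[M_\mu=U(\fb)v_\mu=U(\n)v_\mu.\]
There is a $B$-equivariant morphism $\phi_\mu:X\to\PP(M_\mu)$ sending $x$ to $[v_\mu]$. Its image is the projection of $X$ to $G/P^{D'}$, where $D'$ is the support of $\mu$. The map $\phi_\lambda$ is a closed embedding. We use two standard facts \cite[Chapter~3]{BrionKumar}:
\begin{equation}\label{eqn:standard}
H^1(X,\mathcal O_X)=0,\qquad H^0(X,\phi_\mu^*\mathcal O(1))=M_\mu^*.
\end{equation}

\begin{lemma}\label{lemma:linear}
Let a connected algebraic group $H$ act on $X$. Then $H$ acts on $\PP(M_\mu)$ so that $\phi_\mu$ is equivariant. In particular, if $X$ satisfies Theorem~\ref{thm:main}\emph{(I)}, so does its projection to $G/P^{D'}$, for any nonempty $D'\subseteq D$.
\end{lemma}
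\begin{proof}
By (\ref{eqn:standard}), the Picard scheme of $X$ is discrete. So $H$ fixes the class of $\phi_\mu^*\mathcal O(1)$. By (\ref{eqn:standard}) again, $\phi_\mu$ is given by the complete linear system of this line bundle.
\end{proof}

\begin{remark}\label{rem:semisimple}
Lemma~\ref{lemma:linear} holds, with the same proof, for semisimple $G$. There a Schubert variety is a product of Schubert varieties of the simple factors. Property (I) passes to the factors, and property (III) passes to products. Hence, by Theorem~\ref{thm:main}, the product is additive if and only if every factor is.
\end{remark}

\subsection{The isotropy representation}
Write $M=M_\lambda$ and $v=v_\lambda$, and view $X$ inside $\PP(M)$. Define
\[
\fa=\mathrm{Lie}\{g\in GL(M):gX=X\},\qquad \h=\{\xi\in\fa:\xi v=0\}.
\]
The algebra $\fa$ contains the scalars and the image of $\fb$. The affine cone over $X$ is smooth at $v$, with tangent space $\C v\oplus\n v$. Hence
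\begin{equation}\label{eqn:tangent}
\fa v=\C v\oplus\n v,\qquad \fa=\C\,\mathrm{id}\oplus\n\oplus\h.
\end{equation}
If $\xi\in\h$ and $a\in\fa$, then $\xi av=[\xi,a]v\in\fa v$. So $\h$ acts on $\fa v/\C v\cong\n$. This gives a $T$-equivariant Lie algebra homomorphism $\rho:\h\to\mathfrak{gl}(\n)$, characterized by
\[\xi av\equiv(\rho(\xi)a)\,v\pmod{\C v}\qquad(a\in\n).\]
Decompose $\h=\bigoplus_\nu\h_\nu$ by degree. If $\delta\in\Theta-\Inv(w)$, then $e_\delta$ acts on $M$ as an element of $\h_\delta$. For $\beta\in\Inv(w)$,
\begin{equation}\label{eqn:known}
\rho(e_\delta)e_\beta=
\begin{cases}
[e_\delta,e_\beta]\neq0 & \text{if }\delta+\beta\in\Inv(w),\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

The next lemma is a $T$-graded form of the bracket computation in \cite[Section~1]{Arzhantsev}. In differential geometry, it corresponds to the vanishing of the structure function of a flat $G$-structure \cite[Chapter~VII]{Sternberg}.

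\begin{lemma}\label{lemma:torsion}
Suppose $X$ satisfies Theorem~\ref{thm:main}\emph{(I)}. Then there are $\xi_\beta\in\h_\beta$, for $\beta\in\Inv(w)$, such that
\begin{equation}\label{eqn:torsion}
[e_\beta,e_\gamma]+\rho(\xi_\beta)e_\gamma-\rho(\xi_\gamma)e_\beta=0
\quad\text{for all }\beta,\gamma\in\Inv(w).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:linear}, some commutative subgroup $H\subseteq PGL(M)$ preserves $X$ and has an open orbit there. This orbit meets the open cell $U_wx$. After conjugating $H$ by an element of $U_w$, we may assume that it contains $x$.

Thus, for each $\beta\in\Inv(w)$, some element of $\mathrm{Lie}(H)$ defines the same tangent vector at $x$ as $e_\beta$. By (\ref{eqn:tangent}), it has a lift $e_\beta+h_\beta\in\fa$ with $h_\beta\in\h$. The commutator of two such lifts is a scalar. Applying it to $v$ gives
\[[e_\beta,e_\gamma]+\rho(h_\beta)e_\gamma-\rho(h_\gamma)e_\beta=0.\]
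Let $\xi_\beta$ be the component of $h_\beta$ of degree $\beta$, and take the part of this identity of degree $\beta+\gamma$.
\end{proof}

\subsection{Root strings}
Apart from (\ref{eqn:known}), all that we need to know about $\rho$ comes from the following statement.

\begin{proposition}[String vanishing]\label{prop:string}
Let $\beta,\eta\in\Inv(w)$, and suppose that every root in $\eta+\mathbb Z\beta$ lies in $\Psi$. Then $\rho(\xi)e_\beta=0$ for all $\xi\in\h_{\eta-\beta}$.
\end{proposition}
\begin{proof}
Since $-\beta\notin\Psi$, we have $\eta\neq\beta$. So the weights $\theta_j=\eta+(j-1)\beta$ are all nonzero. Let $d=\langle\lambda,\beta^\vee\rangle$ and
\[v(t)=\exp(te_\beta)v.\]
This is a polynomial in $t$ of degree $d$. Its leading coefficient $e_\beta^dv/d!$ is an extremal vector of weight $ws_\beta\lambda$. By $\mathfrak{sl}_2$-theory, for $\theta\in\Inv(w)$,
\begin{equation}\label{eqn:nonzero}
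s_\beta\theta\in\Psi
\ \Longrightarrow\ \langle ws_\beta\lambda,(-w\theta)^\vee\rangle<0
\ \Longrightarrow\ e_\theta e_\beta^dv\neq0.
\end{equation}

Now expand
\[\exp(-te_\beta)\,\xi\,v(t)=\sum_{j\geq0}\frac{(-t)^j}{j!}\big((\mathrm{ad}\,e_\beta)^j\xi\big)v.\]
The term $j=0$ vanishes, and the term $j=1$ is $t\,\xi e_\beta v$. The operator $(\mathrm{ad}\,e_\beta)^j\xi$ lies in $\fa$ and has degree $\theta_j$. Therefore, by (\ref{eqn:tangent}), the sum has the form $\sum_{j}a_jt^je_{\theta_j}v$, where $a_j\in\C$ and $\rho(\xi)e_\beta=a_1e_\eta$. Here and below, $j$ runs over the positive integers for which $\theta_j$ is a root. These $\theta_j$ are inversions.

Apply $\exp(te_\beta)$, and move it past each $e_{\theta_j}$ using $\exp(t\,\mathrm{ad}\,e_\beta)$. We obtain
\begin{equation}\label{eqn:curve}
\xi\,v(t)=\sum_{j}c_jt^je_{\theta_j}v(t),\qquad c_j\in\C,\quad c_1=a_1.
\end{equation}
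Suppose some $c_j$ is nonzero, and let $m\geq1$ be the largest such $j$. The coefficient of $t^{m+d}$ on the right of (\ref{eqn:curve}) is $c_me_{\theta_m}e_\beta^dv/d!$. The root $s_\beta\theta_m$ lies in $\eta+\mathbb Z\beta$, hence in $\Psi$. So this coefficient is nonzero, by (\ref{eqn:nonzero}). But the left side of (\ref{eqn:curve}) has degree at most $d$ in $t$, a contradiction. Thus $a_1=c_1=0$.
\end{proof}

\begin{corollary}\label{cor:obtuse}
If there are $\beta,\gamma\in\Inv(w)$ with $\beta+\gamma\in\Phi$ and $\beta-\gamma\notin\Phi$, then $X$ does not satisfy Theorem~\ref{thm:main}\emph{(I)}.
\end{corollary}
\begin{proof}
Root strings are unbroken. So every root in $\gamma+\mathbb Z\beta$ has the form $\gamma+j\beta$ with $j\geq0$, and lies in $\Psi$. Proposition~\ref{prop:string}, with $\eta=\beta+\gamma$, gives $\rho(\h_\gamma)e_\beta=0$. Symmetrically, $\rho(\h_\beta)e_\gamma=0$. Since $[e_\beta,e_\gamma]\neq0$, equation (\ref{eqn:torsion}) has no solution.
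\end{proof}

\subsection{Partners}
Corollary~\ref{cor:obtuse} does not apply to partners, since their difference is a root. To treat them, we apply Proposition~\ref{prop:string} to commutators with the operators in (\ref{eqn:known}).

\begin{proposition}\label{prop:scalar}
Suppose $\Phi$ has type $B_r$, $C_r$ or $F_4$, and $w$ satisfies \emph{(A.1)}. Let $\gamma\in\Inv(w)$ have a partner in $\Inv(w)$, and let $\xi\in\h_\gamma$.
\begin{itemize}
\item[(a)] There is a scalar $c(\xi)$ such that $\rho(\xi)e_\beta=c(\xi)[e_\gamma,e_\beta]$ for every partner $\beta\in\Inv(w)$ of $\gamma$.
\item[(b)] If $\gamma$ is not $D$-small, then $c(\xi)=0$.
\end{itemize}
\end{proposition}
\begin{proof}
For each partner $\beta\in\Inv(w)$ of $\gamma$, comparing degrees gives $\rho(\xi)e_\beta=c_\beta[e_\gamma,e_\beta]$ for a unique $c_\beta\in\C$.

\begin{claim}\label{claim:three}
Let $\beta\in\Inv(w)$ and $\theta\in\Phi$ be such that $\beta,\gamma,\theta$ are mutually orthogonal members of one block. Suppose $\gamma+\theta\in\Inv(w)$ and $\theta-\beta\in\Theta$. Then $c_\beta=c_\theta$ if $\theta\in\Inv(w)$, and $c_\beta=0$ otherwise.
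\end{claim}
\noindent\emph{Proof of Claim~\ref{claim:three}:}
Put $\delta=\theta-\beta$ and $\eta=\gamma+\theta$. Since $(\delta,\beta)<0$, (A.1) shows that $\delta\notin\Inv(w)$. Hence $e_\delta$ acts as an element of $\h_\delta$, and $[e_\delta,\xi]\in\h_{\eta-\beta}$. Neither of $\eta\pm\beta$ is a root, so $\eta$ is the only root in $\eta+\mathbb Z\beta$. By Proposition~\ref{prop:string} and (\ref{eqn:known}),
\begin{equation}\label{eqn:commutator}
0=\rho([e_\delta,\xi])e_\beta=c_\beta\,y-\rho(\xi)\rho(e_\delta)e_\beta,
\end{equation}
where $y=[e_\delta,[e_\gamma,e_\beta]]$ is a nonzero multiple of $e_\eta$.

If $\theta\notin\Inv(w)$, then $\rho(e_\delta)e_\beta=0$, and so $c_\beta=0$. If $\theta\in\Inv(w)$, then
\[\rho(\xi)\rho(e_\delta)e_\beta=c_\theta[e_\gamma,[e_\delta,e_\beta]]=c_\theta\,y.\]
The last equality holds because $\gamma+\delta$ is neither zero nor a root, so that $e_\gamma$ and $e_\delta$ commute. Now (\ref{eqn:commutator}) gives $c_\beta=c_\theta$. \qed

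\medskip
(a) Let $\beta,\theta\in\Inv(w)$ be distinct partners of $\gamma$. Then $\beta,\gamma,\theta$ are mutually orthogonal, and $\gamma+\beta$ and $\gamma+\theta$ are inversions. One of the roots $\pm(\theta-\beta)$ lies in $\Theta$. Exchanging $\beta$ and $\theta$ if necessary, Claim~\ref{claim:three} gives $c_\beta=c_\theta$.

(b) Choose $k\in D$ with $\langle\omega_k,\gamma^\vee\rangle\geq2$.

\smallskip
\noindent\emph{Case 1:} (Some partner $\beta\in\Inv(w)$ of $\gamma$ has $(\omega_k,\beta)<(\omega_k,\gamma)$.) The roots in $\gamma+\mathbb Z\beta$ are $\gamma-\beta$, $\gamma$ and $\gamma+\beta$, and all three lie in $\Psi$. By Proposition~\ref{prop:string}, $c(\xi)=c_\beta=0$.

\smallskip
\noindent\emph{Case 2:} (There is no such partner.) Fix a partner $\beta\in\Inv(w)$ of $\gamma$. Since $\beta$ and $\gamma$ have the same length, $\langle\omega_k,\beta^\vee\rangle\geq2$. By Lemma~\ref{lemma:zero}, their block contains a root $\theta$ with $(\omega_k,\theta)=0$. It differs from $\pm\beta$ and $\pm\gamma$, so it is orthogonal to both. As we are not in Case~1, neither of $\pm\theta$ is an inversion.

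The roots $\gamma\pm\theta$ lie in $\Psi$. Their sum is $2\gamma$, so at least one of them lies in $\Theta$. Replacing $\theta$ by $-\theta$ if necessary, (\ref{eqn:inv}) gives $\gamma+\theta\in\Inv(w)$. The root $\beta-\theta$ also lies in $\Psi$, and $(\beta-\theta,\gamma+\theta)<0$. By (A.1) and (\ref{eqn:inv}), $\beta-\theta\notin\Theta$; that is, $\theta-\beta\in\Theta$. Claim~\ref{claim:three} now gives $c(\xi)=c_\beta=0$.
\end{proof}

\section{Right translations}\label{sec:4}

We keep the notation of Section~\ref{sec:notation}, and write $M_k=M_{\omega_k}$ and $v_k=v_{\omega_k}$ for $k\in D$. Left translations of the open cell $U_wx\cong U_w$ always extend to $X$. We show that certain right translations extend as well. The tool is the folding of Dynkin diagrams, which also lies behind the extra automorphisms of the exceptional flag varieties in Example~\ref{ex:flag}.

\subsection{Folding}
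For the following facts, see \cite[\S\S7.9, 8.3]{Kac}. If $\g$ has type $B_r$, $C_r$, $F_4$ or $G_2$, let $\widetilde\g$ have type $D_{r+1}$, $A_{2r-1}$, $E_6$ or $D_4$, respectively. Then $\g=\widetilde\g^{\,\sigma}$ for a diagram automorphism $\sigma$ of order $m\in\{2,3\}$, and $W$ is the group of $\sigma$-fixed elements in the Weyl group of $\widetilde\g$. Moreover:
\begin{itemize}
\item[(F.1)] Restriction identifies the $\sigma$-orbits of roots of $\widetilde\g$ with the roots of $\g$, and matches positive (respectively, simple) roots. The orbits of size $m$ give the short roots. The coroot of a root of $\g$ is the sum of the coroots in its orbit.
\item[(F.2)] $\mathfrak m=(1-\sigma)\widetilde\g$ is a $\g$-submodule of $\widetilde\g$ whose nonzero weights are the short roots of $\g$.
\end{itemize}

\begin{lemma}\label{lemma:right}
Let $\gamma\in\Inv(w)$ be short and $D$-small. Suppose that $\gamma+\beta$ is not a short root for any $\beta\in\Inv(w)$. Then for each $k\in D$ there is a linear operator $R_\gamma$ on $M_k$ such that
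\begin{equation}\label{eqn:right}
R_\gamma(uv_k)=ue_\gamma v_k\quad\text{for all }u\in U(\n).
\end{equation}
\end{lemma}
\begin{proof}
If $\langle\omega_k,\gamma^\vee\rangle=0$, then $e_\gamma v_k=0$ and we take $R_\gamma=0$. So assume $\langle\omega_k,\gamma^\vee\rangle=1$.

Let $\widetilde\omega$ be the fundamental weight of $\widetilde\g$ at a node lying over $k$. By (F.1), it restricts to $\omega_k$. Hence $V(\omega_k)$ is the $\g$-submodule generated by the highest weight vector of the simple $\widetilde\g$-module of highest weight $\widetilde\omega$. In that module, $v_k$ is extremal of weight $w\widetilde\omega$.

Let $\gamma_1,\ldots,\gamma_m$ be the roots of $\widetilde\g$ over $\gamma$. By (F.1), the integers $\langle\widetilde\omega,\gamma_i^\vee\rangle$ are nonnegative and sum to $1$. Number the $\gamma_i$ so that the first of these integers is $1$, and so that $\gamma_{i+1}=\sigma\gamma_i$. Write $e_\gamma=f_1+\cdots+f_m$, where $f_i\in\widetilde\g$ has weight $-w\gamma_i$. Then $f_2=\sigma f_1$, and $f_iv_k=0$ for $i\geq2$. Therefore
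\[\zeta:=f_1-f_2\in\mathfrak m,\qquad \zeta v_k=f_1v_k=e_\gamma v_k.\]
For $\beta\in\Inv(w)$, the element $[e_\beta,\zeta]\in\mathfrak m$ has $T$-weight $-w(\beta+\gamma)$. This is neither zero nor a short root, so $[e_\beta,\zeta]=0$ by (F.2). Hence $\zeta uv_k=ue_\gamma v_k$ for all $u\in U(\n)$. In particular $\zeta$ preserves $M_k$, and its restriction is the required operator.
\end{proof}

\subsection{The action attached to a balancing}

\begin{theorem}\label{thm:construction}
Let $(b_\beta)$ be a $D$-balancing of $w$. Then $X$ satisfies Theorem~\ref{thm:main}\emph{(III)}. The factor of $\mathbb G_a^{\ell(w)}$ indexed by $\beta\in\Inv(w)$ acts on the open cell by
\begin{equation}\label{eqn:action}
t\cdot gx=\exp\big(t(1-b_\beta)e_\beta\big)\,g\,\exp\big(tb_\beta e_\beta\big)\,x\qquad(g\in U_w).
\end{equation}
\end{theorem}
\begin{proof}
By (B.1) and (B.2), Lemma~\ref{lemma:right} applies to each $\beta$ with $b_\beta\neq0$. So we may define operators on $\bigoplus_{k\in D}M_k$ by
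\[E_\beta=(1-b_\beta)e_\beta+b_\beta R_\beta\qquad(\beta\in\Inv(w)),\]
omitting the second term when $b_\beta=0$. Each $E_\beta$ has nonzero degree $\beta$, and hence is nilpotent.

By (B.1), $[\n,\n]$ is spanned by long root vectors, and these are central in $\n$. By (\ref{eqn:right}), $R_\beta$ commutes with $\n$. Whenever $R_\beta$ and $R_\gamma$ are both defined,
\[[R_\beta,R_\gamma]\,uv_k=u\,[e_\gamma,e_\beta]\,v_k=-[e_\beta,e_\gamma]\,uv_k.\]
It follows that
\begin{align*}
[E_\beta,E_\gamma]&=\big((1-b_\beta)(1-b_\gamma)-b_\beta b_\gamma\big)[e_\beta,e_\gamma]\\
&=(1-b_\beta-b_\gamma)[e_\beta,e_\gamma],
\end{align*}
which is zero by (B.1).

Thus $(t_\beta)\mapsto\exp(\sum_\beta t_\beta E_\beta)$ defines an action of $\mathbb G_a^{\ell(w)}$ on $\prod_{k\in D}\PP(M_k)$ that is normalized by $T$. The maps $\phi_{\omega_k}$ embed $X$ in this product. By (\ref{eqn:right}), for $g\in U_w$ and every $k\in D$,
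\[\exp(tE_\beta)\,gv_k=\exp\big(t(1-b_\beta)e_\beta\big)\,g\,\exp(tb_\beta e_\beta)\,v_k.\]
So the action preserves the cell $U_wx$, where it is given by (\ref{eqn:action}). Hence it preserves the closure $X$. Finally, $E_\beta v_k=e_\beta v_k$ for all $\beta$ and $k$. So the orbit of $x$ has tangent space $T_xX$, and is open.
\end{proof}

\section{Proof of the classification theorem}\label{sec:5}

In Theorem~\ref{thm:main}, the implications (III)$\Rightarrow$(II)$\Rightarrow$(I) are trivial. We prove (IV)$\Rightarrow$(III) and (I)$\Rightarrow$(IV).

\subsection{Types other than $G_2$}
(IV)$\Rightarrow$(III) follows from Proposition~\ref{prop:balancing} and Theorem~\ref{thm:construction}.

Assume (I). By Lemma~\ref{lemma:sums}(a) and Corollary~\ref{cor:obtuse}, $w$ satisfies (A.1). If $\Phi$ is simply laced, we are done. Otherwise, take $\xi_\gamma\in\h_\gamma$ as in Lemma~\ref{lemma:torsion}. In the notation of Proposition~\ref{prop:scalar}, set $b_\gamma=-c(\xi_\gamma)$ if $\gamma$ has a partner in $\Inv(w)$, and $b_\gamma=0$ if not. By Proposition~\ref{prop:scalar}(b), (B.2) holds. For partners $\beta,\gamma\in\Inv(w)$, equation (\ref{eqn:torsion}) reads
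\[(1-b_\beta-b_\gamma)[e_\beta,e_\gamma]=0.\]
With Lemma~\ref{lemma:sums}(b), this gives (B.1). So $w$ has a $D$-balancing, and it satisfies (A.2) by Proposition~\ref{prop:balancing}.

\subsection{Type $G_2$}
Abbreviate $a\alpha_1+b\alpha_2$ to $ab$, and list the positive roots in the order
\[10,\quad 31,\quad 21,\quad 32,\quad 11,\quad 01.\]
The short ones are $10$, $21$ and $11$. The inversions of $w$ are the first $\ell(w)$ roots of the list if a reduced word of $w$ ends in $s_1$, and the last $\ell(w)$ if it ends in $s_2$.

(IV)$\Rightarrow$(III): Suppose $w\leq s_2s_1s_2s_1$. Then $\Inv(w)$ is contained in $\{10,31,21,32\}$ or in $\{32,11,01\}$. The only sum of two inversions that can be a root is $10+21=31$. Put $b_{10}=1$ if $10$ is an inversion, and $b_\beta=0$ for every other inversion $\beta$. Since $10$ is short and simple, this is a $D$-balancing, and Theorem~\ref{thm:construction} applies.

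Next suppose $D=\{1\}$. Then $G/P^D$ is the five-dimensional quadric, on which $G$ acts through $SO_7$. Choose a Borel subgroup $B'\supseteq B$ of $SO_7$ and a maximal torus $T'\supseteq T$ of $B'$. Both $B$ and $B'$ have six orbits on the quadric, so they have the same orbits. Thus $X$ is a Schubert variety of $SO_7$. The relevant parabolic subgroup of $SO_7$ has commutative unipotent radical. Hence Example~\ref{ex:easy} gives an additive action on $X$ that is normalized by $T'$.

(I)$\Rightarrow$(IV): Suppose $2\in D$ and $w\not\leq s_2s_1s_2s_1$. Then $w=s_1s_2s_1s_2$ or $\ell(w)\geq5$. So the projection of $X$ to $G/P^{\{2\}}$ is indexed by $s_1s_2s_1s_2$ or $s_2s_1s_2s_1s_2$. By Lemma~\ref{lemma:linear}, it suffices to show that (I) fails for these two elements when $D=\{2\}$.

For $s_2s_1s_2s_1s_2$, apply Corollary~\ref{cor:obtuse} to the inversions $01$ and $31$. Now let $w=s_1s_2s_1s_2$, so that
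\[\Inv(w)=\{21,32,11,01\},\qquad \Theta-\Inv(w)=\{-10,-31\}.\]

\begin{claim}\label{claim:G2}
$\rho(\h_{11})e_{21}=0$ and $\rho(\h_{21})e_{11}=0$.
\end{claim}
\noindent\emph{Proof of Claim~\ref{claim:G2}:}
Let $\xi\in\h_{11}$, and write $\rho(\xi)e_{21}=c\,e_{32}$. Take $\beta=21$ and $\eta=01$. Then $\eta$ is the only root in $\eta+\mathbb Z\beta$, and $[e_{-31},\xi]\in\h_{\eta-\beta}$. By (\ref{eqn:known}), $\rho(e_{-31})e_{21}=0$. So Proposition~\ref{prop:string} gives
\[0=\rho([e_{-31},\xi])e_{21}=c\,[e_{-31},e_{32}],\]
and $c=0$. This is the first assertion.

Now let $\xi\in\h_{21}$. Then $\rho(\xi)e_{21}=0$, since $42$ is not a root. Applying the first assertion to $[e_{-10},\xi]\in\h_{11}$ gives $\rho(\xi)\rho(e_{-10})e_{21}=0$. By (\ref{eqn:known}), $\rho(e_{-10})e_{21}$ is a nonzero multiple of $e_{11}$. \qed

\medskip
Since $[e_{11},e_{21}]\neq0$, Claim~\ref{claim:G2} shows that (\ref{eqn:torsion}) has no solution. By Lemma~\ref{lemma:torsion}, (I) fails. This completes the proof of Theorem~\ref{thm:main}. \qed

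\subsection{Symmetric Kac--Moody types}
Finally, let $G$ be a Kac--Moody group whose generalized Cartan matrix is symmetric. Normalize the invariant form by $(\alpha_i,\alpha_i)=2$. Then real roots have norm $2$, and imaginary roots have norm at most $0$ \cite[Chapter~5]{Kac}. The Schubert varieties $X_w^D$ are finite-dimensional projective varieties, and $\Inv(w)$ is a finite set of real roots.

\begin{theorem}\label{thm:KM}
In symmetric Kac--Moody type, each of the conditions \emph{(I)}, \emph{(II)} and \emph{(III)} of Theorem~\ref{thm:main} is equivalent to \emph{(A.1)}.
\end{theorem}
\begin{proof}
The description of the open cell, the embedding $\phi_\lambda$, and (\ref{eqn:standard}) remain valid; see \cite[Chapters~VI--VIII]{Kumar}. The proofs of Lemmas~\ref{lemma:linear} and~\ref{lemma:torsion} and of Proposition~\ref{prop:string} use only these facts and $\mathfrak{sl}_2$-theory for inversions. So they apply unchanged.

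If (A.1) holds, a sum of two inversions has norm at least $4$, and is not a root. Hence $U_w$ is commutative, which gives (III).

Suppose instead that $(\beta,\gamma)<0$ for some $\beta,\gamma\in\Inv(w)$. By $\mathfrak{sl}_2$-theory, $[e_\beta,e_\gamma]\neq0$. So $\beta+\gamma$ is an inversion, hence real, and $(\beta,\gamma)=-1$. The norm of $\gamma+j\beta$ is then $2+2j(j-1)$. Thus the only roots in $\gamma+\mathbb Z\beta$ are the inversions $\gamma$ and $\gamma+\beta$. By Proposition~\ref{prop:string}, $\rho(\h_\gamma)e_\beta=0$. Symmetrically, $\rho(\h_\beta)e_\gamma=0$. By Lemma~\ref{lemma:torsion}, (I) fails.
\end{proof}

\begin{example}[Affine Grassmannians]
Let $\mu$ be a dominant element of the coroot lattice of a simply laced simple group, and let $\overline{\mathrm{Gr}}^{\,\mu}$ be the corresponding Schubert variety in the affine Grassmannian. Up to an isometry, the finite parts of its inversions are the roots $\alpha$ with $\langle\alpha,\mu\rangle>0$. The inner product of two real affine roots equals that of their finite parts. So (A.1) says that the parabolic subgroup defined by $\mu$ has commutative unipotent radical. By Theorem~\ref{thm:KM}, $\overline{\mathrm{Gr}}^{\,\mu}$ is additive if and only if $\mu$ is zero or a multiple of a minuscule coweight.
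\end{example}

\end{document}
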